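\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bfx}{\mathbf x}
\newcommand{\GP}{{\tt Sp}}
\DeclareMathOperator{\Tait}{Tait}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Schubert expansions for three-column Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible components of a Springer fiber define homology classes in the flag variety, and Springer asked for their expansions in the Schubert basis. We determine these classes for every nilpotent matrix $X$ with $X^3=0$. We prove that the multiplicity of a component in the degeneration of a Levi flag variety is the number of edge $3$-colorings of a planar web. This gives an explicit signed rule for every Schubert coefficient of every component. As an application, we compute the local Euler obstructions of Schubert varieties in two-step flag varieties. We also answer a question of Precup and Richmond by showing that Schubert polynomials need not expand nonnegatively in the Springer monomial basis.
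\end{abstract}

\maketitle

\section{Introduction}

This paper studies the restrictions of Schubert classes to Springer fibers for $GL_n(\C)$. Let $\B$ be the variety of complete flags $V=(V_1\subset\cdots\subset V_n)$ in $\C^n$, and let $X$ be a nilpotent matrix of Jordan type $\lambda$. The Springer fiber of $X$ is
\[
\B^\lambda:=\{V\in\B\mid XV_j\subseteq V_j\text{ for all }j\}.
\]
Its irreducible components $Z_T$ are indexed by the standard tableaux $T$ of shape $\lambda$ \cite{Spa76}, and their classes form a basis of an irreducible representation of $S_n$ \cite{Spr78}. The representation is classical, but this basis is poorly understood. Springer \cite{Spr83} posed the problem of finding the integers $h_T^w\ge 0$ in the expansion
\begin{equation}\label{eq.springer}
[Z_T]=\sum_w h_T^w\,[\B_w]\in H_*(\B),
\end{equation}
where $\B_w$ is the Schubert variety of dimension $\ell(w)$.

The problem has a cohomological form. De Concini and Procesi \cite{DP81} presented $H^*(\B^\lambda)$ as a quotient of a polynomial ring and found a basis of monomials, later studied by Garsia and Procesi \cite{GP92}. Precup and Richmond \cite{PR} gave a determinant formula for expansions in this Springer monomial basis and showed that an explicit set of Schubert polynomials also forms a basis. They interpreted the restricted Schubert classes through intersections with general translates of Schubert varieties, and asked whether these classes are always nonnegative sums of Springer monomials. Springer's problem asks for the expansion of the same classes, in top degree, in the basis dual to the components.

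Springer's problem was solved for hook shapes by G\"uemes \cite{Gu89}. Spink and Tewari solved it for the Richardson tableaux of Karp and Precup \cite{KP25,ST25}, and then for two-row shapes \cite{ST26}, proving conjectures of Precup and Sabando-Alvarez \cite{PSA}. For two columns, the classes $[Z_T]$ are known in the form of Joseph polynomials \cite{KZJ14,RTVZ12}. We know of no earlier formula for these classes that covers three columns.

Our main result determines $[Z_T]$ whenever $\lambda$ has at most three columns, that is, whenever $X^3=0$. To state it, suppose first that $\lambda=(3^k)$. Let $S$ be a semisimple matrix with three eigenvalues of multiplicity $k$. The variety of $S$-stable flags has one component $L_C$ for each coloring $C$ of $1,\dots,n$ that uses each of three colors $k$ times. The classes $[L_C]$ are explicit: they are Specht polynomials \cite{ST26}. On the other side, Khovanov and Kuperberg \cite{KK99} attach to each tableau $T$ a planar trivalent graph $W_T$ with $n$ boundary edges, called a non-elliptic web. Let $\Tait(W_T,C)$ count the proper edge $3$-colorings of $W_T$ that agree with $C$ on the boundary. Theorem~\ref{thm.main} states that
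\begin{equation}\label{eq.intro}
[L_C]=\sum_T\Tait(W_T,C)\,[Z_T].
\end{equation}
These equations contain a unitriangular system, so they determine every $[Z_T]$. Equivalently, the components are dual to Kuperberg's web basis. The same formula holds for all shapes with at most three columns after a fixed string is appended to $T$ and to $C$.

For these shapes, \eqref{eq.intro} answers \cite[Question 1.5(1)]{ST26}, which asks for a nonnegative rule expanding Specht polynomials in Joseph polynomials. It also gives the matrices of the Springer representation in the basis of components (Corollary~\ref{cor.action}), and a combinatorial rule for every coefficient $h_T^w$ in terms of pipe dreams and skein relations (Theorem~\ref{thm.schubert}). The last rule involves signs. We do not obtain a cancellation-free rule, and we do not determine the classes for four or more columns.

Webs have been compared with Springer fibers before. For three \emph{rows}, Fontaine, Kamnitzer and Kuperberg \cite{FKK13} showed that the web basis and the basis of components are related by a unitriangular matrix but are not equal. Cummings \cite{Cu26} uses webs to describe smooth components for two columns, and the basis dual to webs appears in work of Fraser, Lam and Le on dimers \cite{FLL19}. The web basis is not the dual canonical basis \cite{KK99}, which is the one supplied by Kazhdan--Lusztig theory \cite{FKK98}, so \eqref{eq.intro} requires new geometric input. The difficulty is that Hotta's formula for the action of a simple reflection involves unknown intersection multiplicities. We prove a criterion, valid for every $\lambda$, under which the dual form of that formula has a single term (Theorem~\ref{thm.exchange}). For three columns the criterion applies often enough to build every web.

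We obtain two further results. First, the question of Precup and Richmond has a negative answer. Theorem~\ref{thm.negative} gives an explicit counterexample for $\lambda=(2,2,2,1,1)$, and positivity then fails for every shape containing this one. Second, Theorem~\ref{thm.euler} computes the local Euler obstructions of all Schubert varieties in two-step flag varieties. These invariants were known for Grassmannians \cite{BFL90}, for other Hermitian symmetric spaces \cite{BF97}, and for covexillary Schubert varieties \cite{Si22}.

The paper is organized as follows. Section~\ref{sec.background} collects the facts we need about components, Levi flag varieties and webs. Section~\ref{sec.exchange} proves the criterion just described, and Section~\ref{sec.webs} deduces the main theorem. Section~\ref{sec.schubert} treats the expansions of Schubert polynomials, first with respect to components and then with respect to Springer monomials. Euler obstructions are the subject of Section~\ref{sec.euler}.

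\section{Background}\label{sec.background}

Let $G=GL_n(\C)$. We use complex coefficients and write $\langle f,Z\rangle$ for the value of a cohomology class $f$ on a cycle $Z$. The classes $x_j:=-c_1(V_j/V_{j-1})$ generate $H^*(\B)$. The group $S_n$ permutes them, and $s_p$ exchanges $x_p$ and $x_{p+1}$. The Schubert polynomials $\fS_w$ represent the basis dual to the classes $[\B_w]$, so $h_T^w=\langle\fS_w,Z_T\rangle$.

Let $\mu_1\ge\mu_2\ge\cdots$ be the column lengths of $\lambda$, and put $d:=\sum_c\binom{\mu_c}{2}$. By \cite{DP81}, the restriction $H^*(\B)\to H^*(\B^\lambda)$ is surjective and its kernel is $S_n$-stable. We therefore regard $H_*(\B^\lambda)$ as a subspace of $H_*(\B)$.

\subsection{Components and conormal varieties}\label{sec.conormal}

A \textbf{word} is a sequence $C=C_1\cdots C_n$ in which the letter $c$ occurs $\mu_c$ times. It is a \textbf{lattice word} if every initial segment contains at least as many $c$'s as $(c+1)$'s, for all $c$. We identify a standard tableau $T$ with the lattice word whose $j$-th letter is the \emph{column} containing $j$. The word $s_pC$ is obtained by exchanging $C_p$ and $C_{p+1}$.

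Let $K_c:=\ker X^c$ and let $P\subseteq G$ be the stabilizer of the partial flag $K$. Write $\fn_K$ for the space of matrices $Y$ with $YK_c\subseteq K_{c-1}$ for all $c$, and define $\fn_V$ similarly for $V\in\B$. The $P$-orbits on $\B$ are indexed by words. The orbit $O_C$ consists of the flags $V$ that have an \textbf{adapted basis} $e_1,\dots,e_n$, meaning that
\[
V_j=\langle e_1,\dots,e_j\rangle\qquad\text{and}\qquad K_c=\langle e_j\mid C_j\le c\rangle .
\]
In such a basis,
\begin{equation}\label{eq.m}
\fm_V:=\fn_V\cap\fn_K=\{Y\mid Y_{ij}=0\text{ unless }i<j\text{ and }C_i<C_j\}.
\end{equation}

The intersection $\B^\lambda\cap O_T$ is nonempty exactly when $T$ is a lattice word, and it is then smooth and irreducible of dimension $d$ \cite{Spa76,St88}. Its closure is the component $Z_T$. We denote by $\{\xi_T\}$ the basis of $H^{2d}(\B^\lambda)$ dual to $\{[Z_T]\}$.

The trace form identifies $T^*\B$ with $\{(V,Y)\mid Y\in\fn_V\}$. The conormal bundle of $O_C$ is then
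\[
\Lambda_C^\circ=\{(V,Y)\mid V\in O_C,\ Y\in\fm_V\},
\]
and we write $\Lambda_C$ for its closure. The orbit $\Omega:=P\cdot X$ is open in $\fn_K$, since it consists of the $Y\in \fn_K$ with $\ker Y^c=K_c$ for all $c$. For a lattice word $T$, the projection $\Lambda_T\to\fn_K$ restricts over $\Omega$ to a $P$-homogeneous fiber bundle with fiber $Z_T$. Containments and multiplicities for the varieties $Z_T$ can thus be computed on the varieties $\Lambda_T$.

\subsection{Levi flag varieties}\label{sec.levi}

Choose a complement to $K_{c-1}$ in $K_c$ for each $c$, and let $S$ act on it by the scalar $c-1$. For a word $C$, let $L_C$ be the set of $S$-stable flags such that $S$ acts on $V_j/V_{j-1}$ by $C_j-1$. This is the product of the flag varieties of the eigenspaces of $S$, and it has dimension $d$.

Let $\bfx^a$ be a monomial of degree $d$. The usual formula for integration over a flag variety shows that $\langle\bfx^a,L_C\rangle=0$ unless, for every $c$, the exponents $(a_j)_{C_j=c}$ are a rearrangement of $(\mu_c-1,\dots,1,0)$. In that case the value is the product of the signs of these rearrangements. It follows that
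\begin{equation}\label{eq.levi}
\langle(1+s_p)f,L_C\rangle=
\begin{cases}
\langle f,L_C\rangle+\langle f,L_{s_pC}\rangle&\text{if }C_p\ne C_{p+1},\\
0&\text{if }C_p=C_{p+1}.
\end{cases}
\end{equation}

We use a degeneration from \cite{ST26}, where it is credited to Precup. For $\epsilon\ne0$ the matrix $X+\epsilon S$ is $P$-conjugate to $\epsilon S$, so its variety of stable flags has a component $L_C(X+\epsilon S)$ that is a translate of $L_C$. As $\epsilon\to0$ this component specializes to an effective $d$-cycle on $\B^\lambda$. Hence
\begin{equation}\label{eq.mult}
[L_C]=\sum_T m_{C,T}\,[Z_T],\qquad m_{C,T}=\langle\xi_T,L_C\rangle\in\mathbb Z_{\ge0}.
\end{equation}
The next lemma records the effect of deleting the last letter.

\begin{lem}\label{lem.last}
Let $Cc$ be a word with $\mu_c>\mu_{c+1}$, and let $Uc'$ be a lattice word.
\begin{enumerate}
\item For $f\in\C[x_1,\dots,x_{n-1}]$ we have $\langle(-x_n)^{\mu_{c'}-1}f,Z_{Uc'}\rangle=\langle f,Z_U\rangle$.
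\item If $c'<c$, then $m_{Cc,Uc'}=0$. If $c'=c$, then $m_{Cc,Uc'}=m_{C,U}$.
\end{enumerate}
Consequently the square matrix $(m_{T,T'})$ indexed by lattice words is unitriangular, and the classes $[L_C]$ span $H_{2d}(\B^\lambda)$.
\end{lem}

\begin{proof}
The map $V\mapsto V_{n-1}$ sends $Z_{Uc'}$ onto the space of hyperplanes containing $\im X+K_{c'-1}$. This is a projective space of dimension $\mu_{c'}-1$, the general fiber is a copy of $Z_U$, and $-x_n$ is the pullback of the hyperplane class. This proves (1). It also shows that $(-x_n)^b\cap[Z_{Uc'}]$ is effective and nonzero for $b<\mu_{c'}$, and is zero for $b\ge\mu_{c'}$. In the same way, $L_{Cc}$ maps onto a projective space of dimension $\mu_c-1$ with fiber $L_C$.

Since $\mu_{c'}>\mu_{c'+1}$, we have $\mu_{c'}>\mu_c$ if $c'<c$, and $\mu_{c'}<\mu_c$ if $c'>c$. Cap the expansion \eqref{eq.mult} of $[L_{Cc}]$ with $(-x_n)^{\mu_c}$. The left side vanishes, so the terms with $c'<c$ have coefficient zero. Capping with $(-x_n)^{\mu_c-1}$ instead gives $[L_C]=\sum_Um_{Cc,Uc}[Z_U]$. This proves (2). Unitriangularity follows by induction, for the lexicographic order on words read from the right.
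\end{proof}

Suppose now that $\lambda$ has at most three columns, and put $k:=\mu_1$. For a word $C$, define
\[
\widehat C:=C\,2^{k-\mu_2}\,3^{k-\mu_3}.
\]
This is a word for the rectangle $(3^k)$, and it is a lattice word if $C$ is. Repeated use of Lemma~\ref{lem.last}(2) gives
\begin{equation}\label{eq.hat}
m_{C,T}=m_{\widehat C,\widehat T}.
\end{equation}

\subsection{Webs}\label{sec.webdef}

A \textbf{web} is a bipartite graph drawn in a half-plane, with trivalent interior vertices and with $n=3k$ univalent vertices on the boundary line, all in the same class of the bipartition. Loops without vertices are allowed. A web is \textbf{non-elliptic} if it has no loops and every interior face has at least six sides. We write $\Tait(W,C)$ for the number of ways to color the edges of $W$ with $1,2,3$ so that the three edges at each interior vertex have distinct colors and the $j$-th boundary edge has color $C_j$.

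These numbers satisfy three \textbf{skein relations}, each checked by listing colorings. A loop may be erased at the cost of a factor $3$. A bigon may be replaced by a single edge at the cost of a factor $2$. A square may be replaced by the sum of the two planar ways of joining its four outgoing edges in pairs. The relations reduce any web to a nonnegative integer combination of non-elliptic webs, and the result is independent of the choices made \cite{Ku96}. Let $\mathcal W_k$ be the vector space with basis the non-elliptic webs. We regard every web as an element of $\mathcal W_k$.

We need two operations. The web $\iota_pW$ is obtained by inserting a \textbf{tripod}, that is, three new boundary points in positions $p,p+1,p+2$ joined to one new vertex. To form $I_pW$, detach the $p$-th and $(p+1)$-st edges from the boundary and join them at a new vertex. Connect that vertex to a second new vertex, and connect the second to the boundary points $p$ and $p+1$. Then
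\begin{equation}\label{eq.taitI}
\Tait(I_pW,C)=
\begin{cases}
\Tait(W,C)+\Tait(W,s_pC)&\text{if }C_p\ne C_{p+1},\\
0&\text{if }C_p=C_{p+1}.
\end{cases}
\end{equation}

The growth algorithm of Khovanov and Kuperberg starts from strands labeled by the letters of a lattice word $T$ of shape $(3^k)$, and joins adjacent strands by local rules. Its output $W_T$ does not depend on the order in which the rules are applied, and $T\mapsto W_T$ is a bijection onto the non-elliptic webs \cite[Lemmas 1--3 and Proposition 1]{KK99}; see also \cite{PPR09}. We write $1,2,3$ for the states $1,0,-1$ of \cite{KK99}, and $\bar3,\bar2,\bar1$ for the same states on oppositely oriented strands. The rules we use are
\begin{align*}
\text{attach a Y:}&\quad 12\to\bar3,\quad 13\to\bar2,\quad 23\to\bar1;\\
\text{attach an H:}&\quad 1\bar2\to\bar21,\quad 2\bar2\to\bar11,\quad 2\bar1\to\bar12;\\
\text{attach a cup:}&\quad \bar33\to\emptyset .
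\end{align*}

\begin{lem}\label{lem.growth}
Let $T$ be a lattice word of shape $(3^k)$ whose first $3$ is in position $p+1$.
\begin{enumerate}
\item If $T_{p-1}T_p=12$, then $W_T=\iota_{p-1}W_{T^0}$, where $T^0$ is obtained by deleting this $123$.
\item Otherwise $T_{p-1}T_pT_{p+1}$ is $113$, $213$ or $223$. In this case $s_pT$ is a lattice word and $W_T=I_pW_{s_pT}$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $p\ge2$. In case (1), the rules $123\to\bar33\to\emptyset$ produce a tripod. In case (2), a $2$ occurs before position $p$, so $s_pT$ is a lattice word. Apply a Y and then an H to $T$, and apply a Y to $s_pT$:
\[
113\to1\bar2\to\bar21\leftarrow131,\quad
213\to2\bar2\to\bar11\leftarrow231,\quad
223\to2\bar1\to\bar12\leftarrow232.
\]
The resulting strings agree, so the remaining parts of the two webs agree. The operation $I_p$ turns a Y on the strands $p-1,p$ into a Y on the strands $p,p+1$ followed by an H.
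\end{proof}

\begin{example}\label{ex.hexagon}
The web $W_{123123}$ consists of two tripods. In $W_{121323}=I_3W_{123123}$, the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ meet at three vertices with a common neighbor. For $T=121132233$ we get $W_T=I_4I_3\iota_1W_{112233}$. This web is a hexagon whose six outgoing edges lead alternately to a pair and to a single boundary point: $\{1,2\}$, $3$, $\{4,5\}$, $6$, $\{7,8\}$, $9$.
\end{example}

\section{An exchange relation}\label{sec.exchange}

In this section we give a condition under which $1+s_p$ carries one of the classes $\xi_T$ to another. The partition $\lambda$ is arbitrary unless stated otherwise.

\subsection{Hotta's formula}

Let $\pi$ be the $\mathbb P^1$-bundle that forgets $V_p$. For a lattice word $U$ put $Z_U^+:=\pi^{-1}\pi(Z_U)$. At each point of $Z_U^+$ the matrix $X$ acts nilpotently on $V_{p+1}/V_{p-1}$, and it induces a map
\[
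\theta\colon V_p/V_{p-1}\to V_{p+1}/V_p.
\]
Thus $\theta$ is a section of a line bundle with Chern class $x_p-x_{p+1}$, and its zero set is $Z_U^+\cap\B^\lambda$. The following formula goes back to \cite{KL80,Ho84}. We include a proof to fix conventions.

\begin{lem}\label{lem.hotta}
Let $f\in H^{2d}(\B)$. If $U_p\ge U_{p+1}$, then $\langle(1+s_p)f,Z_U\rangle=0$. If $U_p<U_{p+1}$, then $\langle(1+s_p)f,Z_U\rangle$ is the value of $f$ on the divisor of $\theta$ in $Z_U^+$.
\end{lem}

\begin{proof}
The divided difference operator $\partial_p$ equals $\pi^*\pi_*$, and $(1+s_p)f=\partial_p((x_p-x_{p+1})f)$. Therefore
\[
\langle(1+s_p)f,Z_U\rangle=\langle(x_p-x_{p+1})f,\ \pi^*\pi_*[Z_U]\rangle .
\]
If $U_p\ge U_{p+1}$, then $X$ is zero on $V_{p+1}/V_{p-1}$ throughout $Z_U$, by \eqref{eq.m}. Then $Z_U^+\subseteq\B^\lambda$, so $Z_U^+=Z_U$ and $\pi_*[Z_U]=0$. If $U_p<U_{p+1}$, then $X$ is generically nonzero on $V_{p+1}/V_{p-1}$ and determines $V_p$. In this case $\pi$ is birational on $Z_U$, so $\pi^*\pi_*[Z_U]=[Z_U^+]$, and $\theta$ is not identically zero.
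\end{proof}

\subsection{The exchange theorem}

\begin{defn}\label{def.exchange}
Let $T$ be a lattice word such that $T_p<T_{p+1}$ and $s_pT$ is a lattice word. Choose $V\in O_T$ and an adapted basis. We call $T$ \textbf{exchangeable at $p$} if there is a polynomial map $\phi\colon\fm_V\to\fm_V$ such that
\begin{enumerate}
\item $\phi(Y)$ commutes with $Y$ for every $Y\in\fm_V$, and
\item the entry $\phi(Y)_{p,p+1}$ is not identically zero on the hyperplane $Y_{p,p+1}=0$.
\end{enumerate}
\end{defn}

The condition does not depend on the choices, because $P$ acts transitively on adapted bases.

\begin{thm}\label{thm.exchange}
If $T$ is exchangeable at $p$, then $\xi_T=(1+s_p)\,\xi_{s_pT}$.
\end{thm}

\begin{proof}
Put $T':=s_pT$. By Lemma~\ref{lem.hotta} we must prove two statements: the divisor of $\theta$ in $Z_T^+$ contains $Z_{T'}$ with multiplicity one, and $Z_{T'}\not\subseteq Z_U^+$ for every lattice word $U\ne T$ with $U_p<U_{p+1}$. As explained in Section~\ref{sec.conormal}, we may replace each $Z_U$ by $\Lambda_U$, and each $Z_U^+$ by the closed set
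\[
\Lambda_U^+:=\{(V',Y)\mid \pi(V')=\pi(V)\text{ for some }(V,Y)\in\Lambda_U\}.
\]

Let $O:=\pi(O_T)$. Then $\pi^{-1}(O)=O_T\sqcup O_{T'}$, and $O_T$ is a section of $\pi$ over $O$. The variety $\Lambda_{T'}$ is the closure of the conormal bundle of $\pi^{-1}(O)$. Put
\[
D:=\{(V,Y)\in\Lambda_T^\circ\mid Y_{p,p+1}=0\}.
\]
The conormal bundle of $\pi^{-1}(O)$ is the union of the lines
\[
\ell(V,Y):=\{(V',Y)\mid\pi(V')=\pi(V)\},\qquad (V,Y)\in D.
\]
Call $(V,Y)\in D$ \emph{good} if $\phi(Y)_{p,p+1}\ne0$ for some adapted basis of $V$. The good points form a $P$-stable set containing a dense open subset of $D$.

\smallskip
\emph{Step 1: the multiplicity for $U=T$.}
The part of $\Lambda_T^+$ lying over $O$ is a homogeneous bundle over $O_T$ with fiber $\fm_V\times\mathbb P^1$. Parametrize $\mathbb P^1$ by $V_p'=V_{p-1}+\langle e_p+ye_{p+1}\rangle$. Then
\[
Y(e_p+ye_{p+1})\equiv -y^2\,Y_{p,p+1}\,e_{p+1}\pmod{V_p'}.
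\]
So $\theta$ vanishes to order one along $Y_{p,p+1}=0$, and this divisor is dense in $\Lambda_{T'}$.

\smallskip
For the rest of the proof, suppose that $U\ne T$, that $U_p<U_{p+1}$, and that $\Lambda_{T'}\subseteq\Lambda_U^+$. We derive a contradiction.

\smallskip
\emph{Step 2: $D$ is contained in $\Lambda_U$.}
By assumption every line $\ell(V,Y)$ meets $\Lambda_U$. A general such line is not contained in $\Lambda_U$, since $\Lambda_U\ne\Lambda_{T'}$. If $(V,Y)$ is good, the one-parameter group $\exp(t\phi(Y))\subseteq P$ preserves $\ell(V,Y)$ and acts transitively on the complement of the point $(V,Y)$. It also preserves $\Lambda_U$. Hence a general line meets $\Lambda_U$ precisely at $(V,Y)$, and so $D\subseteq\Lambda_U$.

\smallskip
\emph{Step 3: orders of vanishing along $D$.}
We have $\dim D=\dim\Lambda_U-1$. Let $\widetilde\Lambda$ be the normalization of $\Lambda_U$, and let $\widetilde D\subset\widetilde\Lambda$ be a prime divisor dominating $D$. Choose a point $z\in\widetilde D$, lying over a good point of $D$, at which $\widetilde\Lambda$ and $\widetilde D$ are smooth and $\widetilde D\to D$ is a local isomorphism.

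Near the image of $z$ in $\B$, choose analytic coordinates $(a,u,y)$ with the following properties. The tuples $a$ and $u$ are pulled back by $\pi$, and $y$ is a single coordinate along the fibers of $\pi$. Moreover
\[
\pi^{-1}(O)=\{u=0\},\qquad O_T=\{u=0,\ y=0\}.
\]
Write covectors as $b\cdot da+q\cdot du+\eta\,dy$. The function $\eta$ vanishes exactly when the corresponding matrix $Y$ is zero on $V_{p+1}/V_{p-1}$. Thus $D$ is defined by the vanishing of $u$, $y$, $b$ and $\eta$, and $(a,q)$ are coordinates on $D$. If $\epsilon$ is a local equation of $\widetilde D$, then $(a,q,\epsilon)$ are coordinates on $\widetilde\Lambda$ near $z$.

The Liouville form vanishes on a conormal bundle, so $b\cdot da+q\cdot du+\eta\,dy=0$ on $\widetilde\Lambda$. The function $F:=q\cdot u$ therefore satisfies $dF=u\cdot dq-b\cdot da-\eta\,dy$, that is,
\begin{equation}\label{eq.generating}
\frac{\partial F}{\partial\epsilon}=-\eta\frac{\partial y}{\partial\epsilon},\qquad
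u_i=\frac{\partial F}{\partial q_i}+\eta\frac{\partial y}{\partial q_i},\qquad
b_i=-\frac{\partial F}{\partial a_i}-\eta\frac{\partial y}{\partial a_i}.
\end{equation}
Also $F$ vanishes on $\widetilde D$. If $y$ were identically zero, then \eqref{eq.generating} would give $F=0$ and $u=0$. An open piece of $\Lambda_U$ would then lie over $O_T$, which is impossible since $U\ne T$. The function $\eta$ is not identically zero either, because $U_p<U_{p+1}$.

Let $l\ge1$ and $m\ge1$ be the orders of vanishing of $y$ and $\eta$ along $\widetilde D$. The first equation in \eqref{eq.generating} shows that $\epsilon^{l+m}$ divides $F$. The other two then show that
\begin{equation}\label{eq.estimate}
\epsilon^{l+m}\text{ divides every }u_i\text{ and every }b_i.
\end{equation}
After moving $z$ slightly along $\widetilde D$, we may assume that $y/\epsilon^l$ and $\eta/\epsilon^m$ are nonzero at $z$. Let $(a^0,q^0,0)$ be the coordinates of $z$.

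\smallskip
\emph{Step 4: a function that cannot vanish.}
Let $V\in O_T$ be the point $(a^0,0,0)$, and let $Y_t\in\fm_V$ be the covector $q^0\cdot du+t\,dy$ at $V$. The point $(V,Y_0)$ is good, so we can choose an adapted basis in which $\phi_t:=\phi(Y_t)$ satisfies $(\phi_0)_{p,p+1}\ne0$. Define a function on $T^*\B$ by
\[
H_t(V',Y'):=\tr(\phi_tY').
\]
It vanishes on $\Lambda_U$ for every $t$, because $\phi_t$ and $Y'$ both lie in $\fn_K$. It is the Hamiltonian of the flow generated by $\phi_t$, and this flow fixes $(V,Y_t)$. Hence $H_t$ vanishes to second order at $(V,Y_t)$.

The vector field of $\phi_t$ on $\B$ descends along $\pi$. Its $a$- and $u$-components are therefore independent of $y$, and
\[
H_t=b\cdot A_t(a,u)+q\cdot B_t(a,u)+\eta\,R_t(a,u,y)
\]
for holomorphic functions $A_t,B_t,R_t$. The function $R_t(a^0,0,y)$ describes the vector field induced on $\mathbb P(V_{p+1}/V_{p-1})$ by a nilpotent matrix fixing $V_p$. It equals $\kappa(t)y^2+O(y^3)$, where $\kappa(0)\ne0$ because $(\phi_0)_{p,p+1}\ne0$. Now set $a=a^0$, $q=q^0$ and $\eta=t$, and expand in the remaining variables $b,u,y$. There are no constant or linear terms, and every term involving $y$ is divisible by $t$. Uniformly for small $t$, we obtain
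\begin{equation}\label{eq.expansion}
H_t=t\,\bigl(\kappa(t)y^2+O(y^3)\bigr)+O(|t|\,|y|\,|u|)+O(|u|^2+|b|^2).
\end{equation}

Evaluate \eqref{eq.expansion} along the arc $\epsilon\mapsto(a^0,q^0,\epsilon)$ in $\widetilde\Lambda$, taking $t=\eta(\epsilon)$. The left side is zero. On the right, the first term has order exactly $2l+m$ in $\epsilon$, while by \eqref{eq.estimate} the other two have order at least $2l+2m$. This is the desired contradiction.
\end{proof}

The estimate \eqref{eq.estimate} is a general property of conic Lagrangian varieties, in the spirit of the $\mu$-condition of Kashiwara and Schapira \cite[\S8.3]{KS90}. It remains to find commuting matrices. Let $E_{ij}$ denote the matrix units in an adapted basis.

\begin{lem}\label{lem.commuting}
Suppose that $\lambda$ has three columns and that $T$ and $s_pT$ are lattice words. If $T_pT_{p+1}=13$ or $T_{p-1}T_pT_{p+1}=223$, then $T$ is exchangeable at $p$.
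\end{lem}

\begin{proof}
In the first case, column $p$ and row $p+1$ of every $Y\in\fm_V$ are zero, by \eqref{eq.m}. So the constant map $\phi(Y)=E_{p,p+1}$ has the required properties.

In the second case, put $E:=E_{p,p-1}$ and $\phi(Y):=EY+YE$. The matrix $EY$ is row $p-1$ of $Y$ moved to row $p$. Its entries lie in columns $j\ge p+1$ with $T_j=3$. The matrix $YE$ is column $p$ of $Y$ moved to column $p-1$. Its entries lie in rows $i\le p-2$ with $T_i=1$. Hence $\phi(Y)\in\fm_V$. Next,
\[
Y\phi(Y)-\phi(Y)Y=Y^2E-EY^2 .
\]
Both terms vanish, since $Y^2$ kills $K_2$ and has image in $K_1$. Finally $\phi(Y)_{p,p+1}=Y_{p-1,p+1}$, which is a coordinate on the hyperplane $Y_{p,p+1}=0$.
\end{proof}

\begin{example}
Some hypothesis is needed in Theorem~\ref{thm.exchange}. For $\lambda=(3,1)$ we have $\xi_{1123}=x_1$, $\xi_{1213}=x_1+x_2$ and $\xi_{1231}=x_1+x_2+x_3$. Here $(1+s_3)\xi_{1231}=\xi_{1213}$, as Lemma~\ref{lem.commuting} predicts, but $(1+s_2)\xi_{1213}=\xi_{1123}+\xi_{1231}$.
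\end{example}

\section{Components and webs}\label{sec.webs}

By \eqref{eq.levi} and \eqref{eq.taitI}, the operator $1+s_p$ is the geometric counterpart of $I_p$. We now find the counterpart of $\iota_p$ and prove the main theorem.

\subsection{Inserting a tripod}

Let $\lambda=(3^k)$ with $k\ge2$, and fix $1\le p\le n-2$. For a polynomial $f$ in $n-3$ variables, define
\[
\iota_pf:=\prod_{j<p}x_j\prod_{j>p+2}(-x_j)\cdot f(x_1,\dots,x_{p-1},x_{p+3},\dots,x_n).
\]
For a word $C$, let $C^0$ be obtained by deleting the letters in positions $p,p+1,p+2$.

\begin{lem}\label{lem.tripod}
With this notation, the following hold.
\begin{enumerate}
\item $\langle\iota_pf,Z_U\rangle$ equals $\langle f,Z_{U^0}\rangle$ if $U_pU_{p+1}U_{p+2}=123$, and is zero otherwise.
\item $\langle\iota_pf,L_C\rangle$ equals $\langle f,L_{C^0}\rangle$ if $C_p,C_{p+1},C_{p+2}$ are distinct, and is zero otherwise.
\end{enumerate}
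In particular, if $T_pT_{p+1}T_{p+2}=123$, then $\xi_T=\iota_p\xi_{T^0}$.
\end{lem}

\begin{proof}
In case (1) let $R=\C[t]/(t^3)$ act on $\C^n$ through $X$. In case (2) let $R=\C[t]/(t(t-1)(t-2))$ act through $S$. In both cases $\C^n$ is a free $R$-module of rank $k$, and the flags in question consist of submodules.

The factor multiplying $f$ is the top Chern class of the bundle $V_{p-1}^*\oplus\C^n/V_{p+2}$. A linear form $\alpha$ on $\C^n$ and a vector $v\in\C^n$ define a section of this bundle, and such sections generate it. Let
\[
M:=\{v'\in\C^n\mid\alpha(Rv')=0\}.
\]
Since $R$ is a Frobenius algebra, $M$ is the kernel of an $R$-linear map $\C^n\to R$. For general $(\alpha,v)$ this map takes $v$ to a unit. Then $\C^n=M\oplus Rv$, where $Rv\cong R$ and $M$ is free of rank $k-1$.

The section vanishes at a flag of submodules exactly when $V_{p-1}\subseteq M$ and $Rv\subseteq V_{p+2}$. These conditions force $V_{p+2}=V_{p-1}\oplus Rv$. Such a flag is obtained from a complete flag of submodules of $M$ by inserting a complete flag of ideals of $R$ after step $p-1$. In case (1) there is one flag of ideals, and it inserts $123$ into the word. In case (2) there are six, and they insert the six permutations of $123$.

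By Bertini's theorem, a general section vanishes transversally on the smooth varieties $\B^\lambda\cap O_U$ and $L_C$. Its zero set on $Z_U\setminus O_U$ has dimension less than $d-(n-3)$. Its zero cycles on $Z_U$ and $L_C$ are therefore $Z_{U^0}$ and $L_{C^0}$, or are empty, according to the cases in the statement. The last assertion follows from (1).
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm.main}
Suppose that $X^3=0$. For every word $C$,
\[
[L_C]=\sum_T\Tait(W_{\widehat T},\widehat C)\,[Z_T],
\]
where the sum is over the standard tableaux of shape $\lambda$. The equations indexed by lattice words $C$ form a unitriangular system, and so they determine the classes $[Z_T]$.
\end{thm}

\begin{proof}
The last assertion is part of Lemma~\ref{lem.last}. By \eqref{eq.mult} and \eqref{eq.hat}, it suffices to prove that
\begin{equation}\label{eq.claim}
\langle\xi_T,L_C\rangle=\Tait(W_T,C)\quad\text{for all }C
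\end{equation}
when $\lambda=(3^k)$. If $k=1$, then $\B^\lambda$ and $L_C$ are points, $W_T$ is a tripod, and both sides equal $1$. For $k\ge2$ we use induction on $k$, and for fixed $k$ on the position $p+1$ of the first $3$ in $T$.

In case (1) of Lemma~\ref{lem.growth} we have $W_T=\iota_{p-1}W_{T^0}$, and Lemma~\ref{lem.tripod} gives $\xi_T=\iota_{p-1}\xi_{T^0}$. Both sides of \eqref{eq.claim} vanish unless $C_{p-1},C_p,C_{p+1}$ are distinct. When these letters are distinct, the two sides equal the corresponding quantities for $T^0$ and $C^0$, which agree by induction.

In case (2) we have $W_T=I_pW_{s_pT}$. Lemma~\ref{lem.commuting} and Theorem~\ref{thm.exchange} give $\xi_T=(1+s_p)\xi_{s_pT}$. The first $3$ of $s_pT$ is in position $p$, so \eqref{eq.claim} holds for $s_pT$. It now follows for $T$ from \eqref{eq.levi} and \eqref{eq.taitI}.
\end{proof}

\begin{cor}\label{cor.action}
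Let $\lambda=(3^k)$. The linear isomorphism
\[
\Psi\colon H^{2d}(\B^\lambda)\to\mathcal W_k,\qquad \xi_T\mapsto W_T,
\]
satisfies $\Psi\circ s_p=(I_p-1)\circ\Psi$. In particular, if $U_p<U_{p+1}$, the multiplicity of $Z_T$ in the divisor of Lemma~\ref{lem.hotta} is the coefficient of $W_U$ in $I_pW_T$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm.main} we have $\Tait(\Psi f,C)=\langle f,L_C\rangle$. By Lemma~\ref{lem.last}, these numbers determine $f$, and hence $\Psi f$. Now compare \eqref{eq.levi} with \eqref{eq.taitI}.
\end{proof}

Spink and Tewari \cite{ST26} identify $[L_C]$ with the Specht polynomial $\prod_{i<j,\,C_i=C_j}(z_i-z_j)$, and $[Z_T]$ with the Joseph polynomial of the corresponding orbital variety. Theorem~\ref{thm.main} therefore computes the Joseph polynomials of all orbital varieties of matrices with $X^3=0$.

\begin{example}
Let $\lambda=(3,3)$. Each of the five webs has exactly one coloring with boundary $123123$. The same is true for the boundary $121323$, except that $W_{123123}$ has none. Hence $[Z_{123123}]=[L_{123123}]-[L_{121323}]$, and the Joseph polynomial of this component is $(z_1-z_6)(z_2-z_5)(z_3-z_4)$. This agrees with the two-row formula of \cite{ST26}.

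Now let $\lambda=(3,3,3)$ and $C=123123123$. In the hexagon of Example~\ref{ex.hexagon}, all six outgoing edges must receive the color $3$, and the hexagon itself can be colored in two ways. So the limit of $L_C$ contains $Z_{121132233}$ with multiplicity $2$.
\end{example}

\section{Schubert polynomials}\label{sec.schubert}

We now expand the restrictions of Schubert polynomials in two bases: the classes $\xi_T$, and the Springer monomials. Write $\fS_w=\sum_ac_{w,a}\bfx^a$. The coefficient $c_{w,a}$ is the number of reduced pipe dreams for $w$ of weight $a$ \cite{BJS93,Ma01}.

\subsection{Expansion with respect to components}

Suppose that $X^3=0$, and let $k=\mu_1$. Put
\[
\delta:=(k-1,k-1,k-1,\ \dots,\ 1,1,1,\ 0,0,0).
\]
For an exponent vector $b$ of length $3k$, define $\Theta(b)\in\mathcal W_k$ as follows. If $b$ is not a rearrangement of $\delta$, set $\Theta(b):=0$. Otherwise write $\bfx^b=s_{i_1}\cdots s_{i_l}\bfx^\delta$ and set
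\[
\Theta(b):=(I_{i_1}-1)\cdots(I_{i_l}-1)\,W_{123\cdots123},
\]
where $W_{123\cdots123}$ is the web with $k$ adjacent tripods. For a vector $a$ of length $n$, let $\widehat a$ be $a$ followed by
\[
(\mu_2,\mu_2+1,\dots,k-1,\ \ \mu_3,\mu_3+1,\dots,k-1),
\]
and let $e$ be the sum of these appended entries.

\begin{thm}\label{thm.schubert}
Suppose that $X^3=0$ and $\ell(w)=d$. The coefficient $h_T^w$ of $[\B_w]$ in $[Z_T]$ is the coefficient of the web $W_{\widehat T}$ in
\[
(-1)^e\sum_a c_{w,a}\,\Theta(\widehat a).
\]
\end{thm}

\begin{proof}
Repeated use of Lemma~\ref{lem.last}(1) gives $\langle\bfx^a,Z_T\rangle=(-1)^e\langle\bfx^{\widehat a},Z_{\widehat T}\rangle$. The number $\langle\bfx^b,Z_{\widehat T}\rangle$ is the coefficient of $W_{\widehat T}$ in $\Psi(\bfx^b)$, so it suffices to show that $\Psi(\bfx^b)=\Theta(b)$. We use the formula for $\langle\bfx^b,L_C\rangle$ from Section~\ref{sec.levi}. If $b$ is not a rearrangement of $\delta$, all of these numbers vanish. For $b=\delta$, the number is $1$ if each of the $k$ consecutive triples of $C$ has distinct letters, and is $0$ otherwise. Thus $\Psi(\bfx^\delta)=W_{123\cdots123}$, and the remaining cases follow from Corollary~\ref{cor.action}.
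\end{proof}

There is also a determinant form. By Cramer's rule, $h_T^w$ is the determinant of the matrix $\bigl(\Tait(W_{\widehat U},\widehat C)\bigr)$, with rows $C$ and columns $U$ indexed by lattice words, after column $T$ is replaced by the numbers $\langle\fS_w,L_C\rangle$.

\begin{example}
Let $\lambda=(3,3)$ and $w=[2,3,1,5,4,6]$, so that $\fS_w=x_1x_2(x_1+x_2+x_3+x_4)$. Only $x_1x_2x_3$ and $x_1x_2x_4$ contribute, and their sum gives
\[
W_{123123}+(I_3-1)W_{123123}=W_{121323}.
\]
Thus $[\B_w]$ occurs once in $[Z_{121323}]$ and does not occur in any other component.
\end{example}

\subsection{Expansion in Springer monomials}

Let $\lambda[i]$ be the partition obtained from $\lambda$ by lowering the $i$-th part by one and sorting. In the conventions of \cite{PR}, the Springer monomial basis of $H^*(\B^\lambda)$ is defined recursively by
\[
\GP_\lambda=\bigsqcup_{1\le i\le\mu_1}x_1^{i-1}\,\GP_{\lambda[i]}(x_2,\dots,x_n).
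\]
Precup and Richmond ask whether every Schubert polynomial restricts to a nonnegative combination of these monomials \cite[Question 5.16]{PR}.

\begin{thm}\label{thm.negative}
Let $\lambda=(2,2,2,1,1)$ and $w=[2,1,8,7,3,6,5,4]$. The expansion of $\fS_w$ in the Springer monomial basis of $H^*(\B^\lambda)$ is
\begin{align*}
\fS_w={}&\bigl(x_1^2x_2x_3^4x_4^3+x_1^2x_2^4x_3x_4^3+x_1^4x_2^2x_3^3x_4+x_1^4x_2^3x_3^2x_4\bigr)(x_5^2+x_6^2)\,x_7\\
&-x_1^4x_2^2x_3^3x_4^2x_5x_6-x_1^4x_2^3x_3^2x_4^2x_5x_6 .
\end{align*}
In particular, it has negative coefficients.
\end{thm}

\begin{proof}
Here $\mu=(5,3)$ and $d=13=\ell(w)$. The recursion shows that the ten monomials on the right belong to $\GP_\lambda$. Let $\inv(C)$ be the number of pairs $i<j$ with $C_i>C_j$. Introduce variables $v_1,\dots,v_8$, and for $f\in H^{26}(\B^\lambda)$ define
\[
\beta(f):=\sum_C(-1)^{\inv(C)}\langle f,L_C\rangle\prod_{C_j=2}v_j .
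\]
The map $\beta$ is injective by Lemma~\ref{lem.last}, and $\beta(s_pf)=-s_p\beta(f)$ by \eqref{eq.levi}. It kills every monomial whose exponent vector is not a rearrangement of $\gamma:=(4,3,2,2,1,1,0,0)$. Writing $[ij]:=v_i-v_j$, we find $\beta(\bfx^\gamma)=[34][56][78]$. Hence every rearrangement $a$ of $\gamma$ satisfies
\begin{equation}\label{eq.bracket}
\beta(\bfx^a)=(-1)^{\#\{i<j\,\mid\, a_i<a_j\}}\prod_{i<j,\ a_i=a_j}[ij].
\end{equation}

We first compute $\beta(\fS_w)$. Put $y_j:=-x_{9-j}$. In $H^*(\B)$ we have $\fS_w(\bfx)=\fS_{w_0ww_0}(\mathbf y)$, and $w_0ww_0=[5,4,3,6,2,1,8,7]$ has Lehmer code $(4,3,2,2,1,0,1,0)$. The code is the exponent vector of the lexicographically smallest monomial of a Schubert polynomial, and that monomial has coefficient one \cite[Lemma 5.11]{PR}. The only lexicographically larger rearrangement of this code is $\gamma$. Its coefficient is also one, because $\fS_{w_0ww_0}$ is symmetric in $y_6$ and $y_7$. Therefore
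\[
\fS_w=-(x_2+x_3)\,x_4x_5^2x_6^2x_7^3x_8^4\quad\text{in }H^*(\B^\lambda),
\]
and \eqref{eq.bracket} gives
\[
\beta(\fS_w)=-\bigl([13][24]-[12][34]\bigr)[56]=-[14][23][56].
\]

The ten terms on the right side of the theorem fall into five pairs under the exchange of $x_2$ and $x_3$. We list one exponent vector from each pair, together with the image under $\beta$ of the sum of the two monomials.
\[
\begin{array}{c|c}
\text{exponent vector}&\text{image of the pair}\\ \hline
(2,1,4,3,0,2,1,0)&-[23][16][58]\\
(4,2,3,1,0,2,1,0)&\phantom{-}[23][47][58]\\
(2,1,4,3,2,0,1,0)&\phantom{-}[23][15][68]\\
(4,2,3,1,2,0,1,0)&-[23][47][68]\\
(4,2,3,2,1,1,0,0)&-[23][56][78]
\end{array}
\]
We have $[16][58]-[15][68]=[18][56]$ and $[58]-[68]=[56]$. So the first four rows minus the last add up to
\[
[23][56]\bigl(-[18]+[47]+[78]\bigr)=-[14][23][56].
\]
The two sides have the same image under $\beta$, which proves the theorem.
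\end{proof}

\begin{cor}
If $\lambda$ contains $(2,2,2,1,1)$, then some Schubert polynomial has a negative coefficient in the Springer monomial basis of $H^*(\B^\lambda)$.
\end{cor}

\begin{proof}
It suffices to pass from $\lambda[i]$ to $\lambda$. Put $A:=H^*(\B^\lambda)$. By \cite{DP81,GP92}, the ideal $x_1^iA$ is spanned by the Springer monomials divisible by $x_1^i$, and $f\mapsto x_1^{i-1}f(x_2,\dots,x_n)$ is an isomorphism from $H^*(\B^{\lambda[i]})$ onto $x_1^{i-1}A/x_1^iA$. Given $w\in S_{n-1}$, let $w'\in S_n$ be the permutation whose code is $i-1$ followed by the code of $w$. The pipe dream formula shows that $\fS_{w'}\equiv x_1^{i-1}\fS_w(x_2,\dots,x_n)$ modulo $x_1^i$. Every coefficient in the expansion of $\fS_w$ therefore occurs in the expansion of $\fS_{w'}$.
\end{proof}

In contrast, the coefficients $h_T^w$ are always nonnegative, although Theorem~\ref{thm.schubert} computes them with signs.

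\begin{question}
Is there a sign-reversing involution that makes the rule of Theorem~\ref{thm.schubert} cancellation-free?
\end{question}

\section{Connections with the singularities of Schubert varieties}\label{sec.euler}

In this section $K_1\subseteq K_2\subseteq K_3=\C^n$ is an arbitrary two-step flag with stabilizer $P$. The $P$-orbits $O_C\subseteq\B$ are again indexed by words in $1,2,3$, but the multiplicities of the letters need not decrease. Under the map $g\mapsto g^{-1}$ on $G$, the closures $\overline{O_C}$ correspond to the Schubert varieties in $G/P$, and they have the same singularities up to smooth factors.

Let $\Eu_U$ be the local Euler obstruction of $\overline{O_U}$ \cite{Mac74}, extended by zero to $\B$. These functions form a basis of the $P$-invariant constructible functions. For a word $C$ of length $n$, put
\[
\widetilde C:=\widehat{1^{2n}2^nC}.
\]
This is always a lattice word of rectangular shape.

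\begin{thm}\label{thm.euler}
For every word $C$ in the letters $1,2,3$, the indicator function of $O_C$ is
\[
\mathbf 1_{O_C}=\sum_U(-1)^{\inv(C)-\inv(U)}\,\Tait(W_{\widetilde U},\widetilde C)\,\Eu_U,
\]
where $U$ runs over the rearrangements of $C$. Thus the matrix of local Euler obstructions of the Schubert varieties in a two-step flag variety is the inverse of a signed matrix of Tait numbers.
\end{thm}

\begin{proof}
Define $n_{C,U}$ by $\mathbf 1_{O_C}=\sum_U(-1)^{\inv(C)-\inv(U)}n_{C,U}\Eu_U$. Since $\dim O_C-\inv(C)$ is the same for all rearrangements of $C$, the characteristic cycle of $(-1)^{\dim O_C}\mathbf 1_{O_C}$ is $\sum_Un_{C,U}[\Lambda_U]$.

We first show that $n_{cC,cU}=n_{C,U}$ for any letter $c$. The flags whose word begins with $c$ form a homogeneous bundle over $\mathbb P(K_c)\setminus\mathbb P(K_{c-1})$. The fiber is the flag variety of the quotient by $V_1$, and it meets $O_{cC}$ in $O_C$. The orbits in $\overline{O_{cC}}$ have first letter at most $c$, and the closures of those with smaller first letter miss the bundle. Euler obstructions are unchanged by taking a product with a manifold, so the claim follows by restricting to a fiber. The dual argument gives $n_{Cc,Uc}=n_{C,U}$. Hence $n_{C,U}=n_{\widetilde C,\widetilde U}$. By Theorem~\ref{thm.main}, it remains to prove that $n_{C,U}=m_{C,U}$ when $K_c=\ker X^c$ and $U$ is a lattice word.

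We use Ginzburg's formula \cite[Theorem 3.2]{Gi86}. Let $O$ be a smooth locally closed subvariety of a smooth variety, and let $f$ be a regular function on the ambient variety such that $O=\overline O\setminus f^{-1}(0)$. Then the characteristic cycle of $(-1)^{\dim O}\mathbf 1_O$ is the limit, as $\epsilon\to0$, of the conormal bundle of $O$ translated by $\epsilon\,d\log f$.

Take $O$ to be the preimage of $O_C$ in $G$. Let $f=f_1f_2$, where $f_c(g)$ is the determinant of the images in $\C^n/K_c$ of the columns $j$ of $g$ with $C_j>c$. On $\overline O$, the first $j$ columns span a subspace of $\C^n/K_c$ of dimension at most $\#\{i\le j\mid C_i>c\}$. Equality holds for all $j$ exactly when $f_c\ne0$, so $O=\overline O\setminus f^{-1}(0)$. On $O$, the function $f$ is semi-invariant under $P$ on the left, with weight $\tr(S\,\cdot\,)$. It is semi-invariant under upper triangular matrices on the right, with weight $(C_1-1,\dots,C_n-1)$. Trivialize $T^*G$ by right translation and the trace form. The translated conormal bundle is then the preimage in $G\times\mathfrak{gl}_n$ of
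\[
\{(V,Y)\mid Y\in\epsilon S+\fn_K,\ V\in L_C(Y)\}.
\]

This family is $P$-stable. Since $P\cdot X$ is open in $\fn_K$, the map
\[
P\times\C\to\{(Y,\epsilon)\mid Y\in\epsilon S+\fn_K\},\qquad (g,\epsilon)\mapsto\bigl(g(X+\epsilon S)g^{-1},\epsilon\bigr),
\]
is a submersion near $\epsilon=0$. The pullback of our family along this map is isomorphic to the product of $P$ with the family $L_C(X+\epsilon S)$. The multiplicity of $\Lambda_U$ in the first limit therefore equals the multiplicity of $Z_U$ in the second, which is $m_{C,U}$.
\end{proof}

\end{document}
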